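\documentclass{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cant}{2^{\omega}}
\newcommand{\Cyl}[1]{\llbracket #1 \rrbracket}
\newcommand{\Rest}[1]{{\restriction}#1}
\newcommand{\Conc}{{}^{\frown}}

\title{Measures from Finite Splitting Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reimann and Slaman proved that a real is non-computable exactly when it is
Martin-L\"of random for a probability measure of which it is not an atom. We
give a short direct proof. It uses only a universal test, compactness, and the
fair-coin distribution on the leaves of a finite binary tree. Replacing a
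finite induction by a transfinite one, we also obtain their theorem that all
reals outside $\Delta^1_1$ are random for continuous measures.
\end{abstract}

\maketitle

\section{Introduction}

Martin-L\"of's definition of randomness makes sense for any probability measure
on Cantor space, provided that tests may consult the measure as an oracle. One
can therefore fix a real $x$ and look for a measure that makes it random. A
measure with an atom at $x$ always does. Reimann and Slaman
\cite[Theorem~4.4]{RS15} showed that the atom at $x$ can be avoided if and only
if $x$ is not computable. They also showed that all atoms can be avoided if $x$
is not hyperarithmetic \cite[Theorem~5.9]{RS15}.

Their proof of the first result combines the Posner--Robinson Theorem
\cite{PR81} with the Ku\v{c}era--G\'acs Theorem \cite{Ku85,Ga86} to make $x$
Turing equivalent, relative to an oracle, to a random real. It then transports
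Lebesgue measure along partial reductions and applies a basis theorem that
preserves randomness. The second result needs, in addition, Woodin's
truth-table version of the Posner--Robinson Theorem \cite{Wo08}. Another route
to continuous measures uses determinacy and Kumabe--Slaman forcing \cite{RS22}.

Day and Miller \cite{DM13} found a different proof of the first result, the
shortest earlier one that we know. It uses Levin's \emph{neutral measures}
\cite{Le76}, for which all reals are random. Their existence rests on Sperner's
Lemma or a fixed point theorem (see \cite{Ga05}). Every PA degree computes a
representation of a neutral measure, and a representation computes all atoms of
its measure. So it suffices to take a PA degree that does not compute $x$, as
provided by the cone avoidance theorem \cite{JS72}.

\medskip
In this paper we prove both results without any of these theorems. We choose
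initial segments $\sigma_0\sqsubset\sigma_1\sqsubset\cdots$ of $x$, and at step
$i$ we require that $\sigma_i$ have measure at most $2^{-i}$. A c.e.\ set of
\emph{bad} positions has to be avoided. The starting position is not bad, since
otherwise a finitely supported measure would have all its mass inside its own
test. We never get stuck, since otherwise the bad moves would enumerate the
initial segments of $x$. Compactness then supplies the measure.

The ingredients have a history. The combinatorial pattern is that of Davis's
perfect set game \cite{Da64} (see \cite[Section~21]{Ke95}), where a real at
which the second player gets stuck is determined by the position. Our bad
positions are a variant of the closure operation in Kumabe's bushy tree forcing
(see \cite{KM17}), and the principle that an obstruction must be definable also
drives Kumabe--Slaman forcing \cite{SS99}. Applying compactness to a class of
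measures and their tests goes back to Levin \cite{Le73} and is used in
\cite{RS15}. The observation that a finitely supported measure has a point of
its support outside its test is also the first step towards a neutral measure
\cite{Ga05}. Our contribution is to play the perfect set game directly against
the universal test, so that this observation is all the measure theory needed.

\section{Measures and Randomness on Cantor Space}

This section fixes the definitions, which are those of \cite{RS15}, and
constructs the one open set that our reals will have to avoid.

\subsection{Cantor space}

A \emph{real} is an element of $\Cant$, and a \emph{string} is a finite binary
sequence. We write $\epsilon$ for the empty string, $\sqsubseteq$ for the prefix
relation and $\sqsubset$ for its strict version. Two strings are
\emph{compatible} if one is a prefix of the other. The cylinder $\Cyl{\sigma}$
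consists of the reals extending $\sigma$, and
$\Cyl{W}=\bigcup_{\sigma\in W}\Cyl{\sigma}$ for a set $W$ of strings.

By compactness, a $\Pi^0_1$ subset of $\Cant\times\Cant$ is empty exactly when
finitely many of the basic open sets enumerated into its complement cover the
space. Emptiness is therefore a c.e.\ property of the index of such a set.

\subsection{Representations of measures}

All measures are Borel probability measures on $\Cant$. A real $x$ is an
\emph{atom} of $\mu$ if $\mu\{x\}>0$, and $\mu$ is \emph{continuous} if it has
no atoms. Measures are coded by reals through a map $r\mapsto\mu_r$, defined on
all of $\Cant$, such that
\begin{enumerate}[(R1)]
\item every measure equals $\mu_r$ for some $r$;
\item $\mu_r\Cyl{\sigma}$ can be computed to any given precision, uniformly from
$\sigma$ and the oracle $r$.
\end{enumerate}
We call $r$ a \emph{representation} of $\mu_r$. For an example of such a map,
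read the $\sigma$-th column of $r$ as the binary expansion of a number
$t_\sigma\in[0,1]$, and let $\mu_r\Cyl{\sigma0}=t_\sigma\,\mu_r\Cyl{\sigma}$.
The coding by rapidly converging Cauchy sequences used in \cite{RS15,DM13} is
another example. Our proofs work for every map satisfying (R1) and (R2).

\subsection{Random reals}

\begin{definition}
An \emph{$r$-test} is a sequence $(V_n)$ of sets of strings, uniformly c.e.\ in
$r$, with $\sum_{\sigma\in V_n}\mu_r\Cyl{\sigma}\le2^{-n}$ for all $n$. A real
is \emph{$r$-random} if it lies outside $\bigcap_n\Cyl{V_n}$ for each $r$-test
$(V_n)$. It is \emph{$\mu$-random} if it is $r$-random for some representation
$r$ of $\mu$.
\end{definition}

We need a single level of a universal test. The construction is the standard
one.

\begin{lemma}\label{lem:test}
There is a $\Sigma^0_1$ set $U\subseteq\Cant\times\Cant$ such that, for every
$r$, the section $U^r=\{y:(r,y)\in U\}$ has $\mu_r$-measure at most $1/2$, and
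every real outside $U^r$ is $r$-random.
\end{lemma}

\begin{proof}
Let $W^r_{e,s}$ be the finite set of strings that the $e$-th oracle machine,
with oracle $r$, enumerates within $s$ steps into level $e+3$ of a sequence of
sets of strings. Put
\[
U^r=\bigcup\bigl\{\Cyl{W^r_{e,s}} : e,s\ge0 \text{ and }
\mu_r\Cyl{W^r_{e,s}}<2^{-e-2}\bigr\}.
\]
By (R2), $U$ is $\Sigma^0_1$. For fixed $e$ the sets increase with $s$, so
$\mu_r(U^r)\le\sum_e2^{-e-2}=1/2$. If machine $e$ enumerates an $r$-test
$(V_n)$, the displayed inequality holds for all $s$, so
$\Cyl{V_{e+3}}\subseteq U^r$.
\end{proof}

We fix this $U$ for the rest of the paper.

\section{Randomness for Arbitrary Measures}

The only measures we construct explicitly are carried by the leaves of finite
trees. We describe them first.

A \emph{chain} of \emph{depth} $k\ge0$ is a sequence of strings
$p=(\sigma_0,\dots,\sigma_k)$ with
$\epsilon=\sigma_0\sqsubset\dots\sqsubset\sigma_k$. Its \emph{tip} is
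$\sigma_k$. For $\tau\sqsupset\sigma_k$, and only for such $\tau$, we write
$p\Conc\tau$ for the chain $(\sigma_0,\dots,\sigma_k,\tau)$. A \emph{splitting
tree} is a finite tree of chains with root $(\epsilon)$ in which every node $p$
is either a leaf or has exactly two children $p\Conc\tau_0$ and $p\Conc\tau_1$,
where $\tau_0$ and $\tau_1$ are incompatible.

\begin{lemma}\label{lem:tree}
For every splitting tree there are reals $r$ and $y$ such that
\begin{enumerate}[(a)]
\item $\mu_r\Cyl{\sigma}=2^{-i}$ whenever $\sigma$ is the tip of a node of depth
$i$;
\item $y$ extends the tip of some leaf, and $y\notin U^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Walk from the root to a leaf, choosing between children by a fair coin, and
output the tip of that leaf followed by zeros. Let $r$ represent the
distribution of the output. The output extends the tip of a node exactly when
the walk visits that node, which gives (a). Since $\mu_r(U^r)<1$, some possible
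output $y$ is not in $U^r$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Reimann and Slaman]\label{thm:main}
A real $x$ is non-computable if and only if it is $\mu$-random for some measure
$\mu$ with $\mu\{x\}=0$.
\end{theorem}

\begin{proof}
Suppose that $x$ is computable and $\mu\{x\}=0$. Given $n$ and any
representation $r$ of $\mu$, search for an $l$ with
$\mu_r\Cyl{x\Rest{l}}<2^{-n}$ and let $V_n=\{x\Rest{l}\}$. This test shows that
$x$ is not $r$-random. Hence $x$ is not $\mu$-random.

Now suppose that $x$ is not computable. For a chain
$p=(\sigma_0,\dots,\sigma_k)$ let
\[
K_p=\bigl\{(r,y): y\in\Cyl{\sigma_k}\setminus U^r \text{ and }
\mu_r\Cyl{\sigma_i}\le2^{-i}\text{ for all } i\le k\bigr\}.
\]
These sets are uniformly $\Pi^0_1$, and $K_{p\Conc\tau}\subseteq K_p$. The
\emph{bad} chains are those generated by the following two rules.
\begin{enumerate}[(1)]
\item If $K_p=\emptyset$, then $p$ is bad.
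\item If $p\Conc\tau_0$ and $p\Conc\tau_1$ are bad for some incompatible
$\tau_0,\tau_1$, then $p$ is bad.
\end{enumerate}
Derivations are finite and the condition in (1) is c.e., so the set of bad
chains is c.e.

\begin{claim*}
The chain $(\epsilon)$ is not bad.
\end{claim*}

A derivation of its badness would be a splitting tree with $K_p=\emptyset$ for
every leaf $p$. But the pair $(r,y)$ of Lemma~\ref{lem:tree} belongs to $K_p$
for some leaf $p$.

\begin{claim*}
If $p$ is not bad and its tip is an initial segment of $x$, then some chain
$p\Conc\tau$ with $\tau\sqsubset x$ is not bad.
\end{claim*}

Otherwise the c.e.\ set $S=\{\tau:p\Conc\tau\text{ is bad}\}$ contains all
sufficiently long initial segments of $x$. Since $p$ is not bad, the members of
$S$ are pairwise compatible by (2), so all of them are initial segments of $x$.
Enumerating $S$ then computes $x$, a contradiction.

\medskip
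The two claims yield initial segments
$\sigma_0\sqsubset\sigma_1\sqsubset\cdots$ of $x$ such that no
$p_k=(\sigma_0,\dots,\sigma_k)$ is bad. By (1), the decreasing compact sets
$K_{p_k}$ are non-empty, so they have a common element $(r,y)$. As $y$ extends
every $\sigma_k$, we have $y=x$. Thus $x\notin U^r$, and $x$ is $\mu_r$-random.
Finally, $\mu_r\{x\}\le\mu_r\Cyl{\sigma_k}\le2^{-k}$ for all $k$.
\end{proof}

The proof also recovers the bound on the representation noted in \cite{RS15}.
The sequence $(\sigma_k)$ can be computed from $x\oplus\emptyset'$, so the reals
$r$ with $(r,x)\in\bigcap_kK_{p_k}$ form a non-empty
$\Pi^0_1(x\oplus\emptyset')$ class. Its leftmost member is computable in
$(x\oplus\emptyset')'$, hence in $x''$.

\section{Randomness for Continuous Measures}

To exclude all atoms, we impose the bound $2^{-i}$ on every cylinder of length
$|\sigma_i|$. The measure of Lemma~\ref{lem:tree} meets this requirement if
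nodes of equal depth have tips of equal length. We therefore change rule (2) so
that it asks for a splitting at every sufficiently large length. The rule then
has infinitely many premises, and the set it generates is $\Pi^1_1$ rather than
c.e. We handle it by ordinal ranks, as is customary for open games and for
Hechler forcing \cite{BD85}.

We use two textbook facts (see \cite{Sa90}): the $\Pi^1_1$ relations are closed
under conjunction, disjunction and number quantifiers, and the hyperarithmetic
reals are exactly the $\Delta^1_1$ reals.

\begin{theorem}[Reimann and Slaman]\label{thm:cont}
Every real that is not hyperarithmetic is $\mu$-random for some continuous
measure $\mu$.
\end{theorem}

\begin{proof}
Suppose that $x$ is not hyperarithmetic. For a chain
$p=(\sigma_0,\dots,\sigma_k)$ let
\[
L_p=\bigl\{(r,y): y\in\Cyl{\sigma_k}\setminus U^r \text{ and }
\mu_r\Cyl{\eta}\le2^{-i}\text{ whenever } i\le k,\ |\eta|=|\sigma_i|\bigr\}.
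\]
Again these sets are uniformly $\Pi^0_1$, and $L_{p\Conc\tau}\subseteq L_p$.
Given a set $A$ of chains, call a string $\eta$ \emph{$A$-persistent over $p$}
if, for all but finitely many $n$, there is a $\tau\sqsupseteq\eta$ of length
$n$ with $p\Conc\tau\in A$. This property is monotone in $A$, so there is a
least set $B$ of chains satisfying the following two conditions.
\begin{enumerate}
\item[($1'$)] If $L_p=\emptyset$, then $p\in B$.
\item[($2'$)] If two incompatible strings are $B$-persistent over $p$, then
$p\in B$.
\end{enumerate}
A chain is in $B$ exactly when it is in every set satisfying these arithmetic
conditions. Hence $B$ is $\Pi^1_1$.

We can also generate $B$ in stages. Let $B_0=\{p:L_p=\emptyset\}$. For an
ordinal $\alpha>0$, obtain $B_\alpha$ from
$B_{<\alpha}=\bigcup_{\beta<\alpha}B_\beta$ by adding every $p$ over which two
incompatible strings are $B_{<\alpha}$-persistent. Then
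$B=\bigcup_\alpha B_\alpha$. The \emph{rank} of $p\in B$ is the least $\alpha$
with $p\in B_\alpha$.

\begin{claim*}
The chain $(\epsilon)$ is not in $B$.
\end{claim*}

If $p\in B$, then for all sufficiently large $n$ there are distinct strings
$\tau_0,\tau_1$ of length $n$ such that each $p\Conc\tau_j$ is in $B$ and has
either rank $0$ or smaller rank than $p$. For $p$ of positive rank this follows
from the definition of persistence. For $p$ of rank $0$ any two distinct
extensions of its tip of length $n$ will do.

Assume that $(\epsilon)\in B$. Grow a splitting tree level by level, giving each
node two such children and using the same $n$ for the finitely many nodes of a
level. The largest rank on a level strictly decreases as long as it is positive.
So we reach a level on which all ranks are $0$, and there we stop. Every leaf
$p$ then has $L_p=\emptyset$.

Take $(r,y)$ from Lemma~\ref{lem:tree}. The $2^i$ tips at depth $i$ have a
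common length, and each of their cylinders has measure $2^{-i}$. All other
cylinders of that length therefore have measure $0$. It follows that
$(r,y)\in L_p$ for some leaf $p$, a contradiction.

\begin{claim*}
If $p\notin B$ and its tip is an initial segment of $x$, then some chain
$p\Conc\tau$ with $\tau\sqsubset x$ is not in $B$.
\end{claim*}

The set $S$ of strings that are $B$-persistent over $p$ is $\Pi^1_1$. If the
claim fails, $S$ contains every initial segment of $x$. Since $p\notin B$,
condition ($2'$) shows that $S$ contains no other string. For $j\in\{0,1\}$ we
then have
\[
x(m)=j \iff \exists\eta\in S\ \bigl(|\eta|>m \text{ and } \eta(m)=j\bigr).
\]
So $x$ and its complement are both $\Pi^1_1$, and $x$ is hyperarithmetic, a
contradiction.

\medskip
The claims yield initial segments $\sigma_0\sqsubset\sigma_1\sqsubset\cdots$ of
$x$ such that no $p_k=(\sigma_0,\dots,\sigma_k)$ is in $B$. By ($1'$) and
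compactness, $\bigcap_kL_{p_k}$ has an element, which must be of the form
$(r,x)$. Then $x\notin U^r$, so $x$ is $\mu_r$-random. For every $k$, all
cylinders of length $|\sigma_k|$ have $\mu_r$-measure at most $2^{-k}$, so
$\mu_r$ is continuous.
\end{proof}

The bounds in Theorems~\ref{thm:main} and~\ref{thm:cont} thus have the same
source. A real at which the construction gets stuck can be read off from an
inductively generated set of chains. That set is c.e.\ when the bounds on the
measure concern a single path, and $\Pi^1_1$ when they concern all paths at
once.

\end{document}
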